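\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfS}{\mathsf S}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbN}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
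\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fz}{\mathfrak z}
\newcommand{\gam}{\varGamma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Noetherian cohomology and stratification]{Noetherian cohomology does not imply stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any field of positive characteristic we construct a commutative ring spectrum whose homotopy groups form a finite dimensional local algebra, and whose derived category has at least $2^{2^{\aleph_0}}$ localising subcategories. Thus a tensor triangulated category that is generated by its unit need not be stratified by its cohomology ring, even when that ring is Noetherian. This disproves the minimality conjectures of Hovey, Palmieri and Strickland.
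\end{abstract}


\maketitle

\section{Introduction}

The localising subcategories of the stable module category of a finite $p$-group correspond to the subsets of the projective spectrum of its cohomology ring~\cite{BIK:groups}. Benson, Iyengar, Krause and Pevtsova proved the same for unipotent finite group schemes~\cite{BIKP:schemes}, and then for unipotent finite supergroup schemes~\cite{BIKP:super}. In all these cases the trivial modules generate the category, and the proof has two ingredients. The first is that the cohomology ring is Noetherian. The second is a detection theorem, which reduces the problem to a list of elementary objects. The list and the theorem have had to be found afresh each time.

Is the second ingredient really needed? Hovey, Palmieri and Strickland~\cite[\S6.1]{HPS} conjectured that it is not. They considered a tensor triangulated category that is compactly generated by its unit, where the unit has a Noetherian graded endomorphism ring. They predicted that the layer of the category at each prime ideal is minimal, both as a Bousfield class and as a localising subcategory. In the terminology of~\cite{BIK:strat}, the latter says that the category is \emph{stratified} by its cohomology ring. The basic examples of such categories are the derived categories $\sfD(R)$ of commutative ring spectra $R$ for which $H^*R=\pi_{-*}R$ is Noetherian.

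We show that both conjectures are false, even when the cohomology is finite dimensional.

\begin{theorem}
\label{th:main}
Let $k$ be a field of characteristic $p>0$. There is an $E_\infty$-algebra $R$ over $k$ with the following properties.
\begin{enumerate}[\quad\rm(i)]
\item The graded ring $H^*R$ has finite total dimension over $k$. It is a local Frobenius algebra with residue field $k$.
\item There is an $R$-module $N\ne 0$ with $N\otimes_RN=0$.
\item The category $\sfD(R)$ has at least $2^{2^{\aleph_0}}$ Bousfield classes.
\end{enumerate}
In particular, $\sfD(R)$ is not stratified by $H^*R$.
\end{theorem}

The ring $H^*R$ has just one prime ideal, so the conjectures allow for no localising subcategories besides $0$ and $\sfD(R)$. Moreover, property (ii) rules out \emph{every} notion of support that detects the zero object and satisfies the tensor product formula. So the failure cannot be repaired by changing the space in which supports take their values.

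The cochain algebra of a group has no cohomology in negative degrees, and only the scalars in degree zero. Imposing these conditions does not help.

\begin{theorem}
\label{th:cochains}
Let $k$ be a field of characteristic $p>0$. There is an $E_\infty$-algebra $A$ over $k$ with $H^{<0}A=0$, $H^0A=k$ and $H^1A=0$, such that $H^*A$ is free of finite rank over a polynomial subring $k[z]$ with $|z|=2$, the space $\Proj H^*A$ is a point, and $\sfD(A)$ is not stratified by $H^*A$.
\end{theorem}

Earlier work pointed the other way. Stratification holds for Noetherian commutative rings, by Neeman~\cite{Neeman:tower}; for formal commutative dg algebras with Noetherian cohomology, by Benson, Iyengar and Krause~\cite{BIK:strat}; and when the cohomology is even and regular, by Dell'Ambrogio and Stanley~\cite{DS}. It holds for the mod $p$ cochains on classifying spaces of compact Lie groups~\cite{BG} and on many other spaces; see Barthel, Castellana, Heard and Valenzuela~\cite{BCHV}, and the recent work of Castellana and G\'omez~\cite{CG}. For rational $E_\infty$-rings with Noetherian homotopy, Mathew~\cite{Mathew} obtained the predicted classification of thick subcategories of perfect modules. To our knowledge, no commutative ring spectrum with Noetherian homotopy was known not to be stratified.

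Behaviour like that in (ii) and (iii) is familiar for non-Noetherian rings, through the work of Neeman~\cite{Neeman:oddball} and of Dwyer and Palmieri~\cite{DP} on truncated polynomial rings in infinitely many variables. Our task is to hide such a ring inside a ring spectrum with finite dimensional cohomology. Section~\ref{se:support} says exactly what has to be hidden. The construction starts from the remark that a subspace lying between an ideal $\fm$ and its square is closed under multiplication. Section~\ref{se:square} gives a derived version of this remark, in which any module through which $\fm^2\to\fm$ factors becomes an algebra. In Section~\ref{se:base} we use the action of $\SL_4(\bbF_p[F])$ on a polynomial Hopf algebra to build a finite dimensional base $B$. Section~\ref{se:rank} contains the main step: over $B$, certain infinite diagonal matrices factor through a finite dimensional module. In Section~\ref{se:products} we write down an algebra $\fm$ with arbitrarily long non-zero products, whose multiplication passes through such a matrix. The two theorems are proved in Section~\ref{se:failure}.

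The main step exploits a finitely presented group that has arbitrarily large finite subgroups, which supply idempotents of arbitrarily small rank. This idea is borrowed from the use of lamplighter groups in the theory of $L^2$-Betti numbers, by Grigorchuk, Linnell, Schick and \.Zuk~\cite{GLSZ}.

\section{Support and Bousfield classes}
\label{se:support}

From now on $k$ is a field of characteristic $p>0$, and $\bbN=\{1,2,\dots\}$. For an $E_\infty$-algebra $R$ over $k$ we write $\Mod R$ for the symmetric monoidal $\infty$-category of $R$-modules, and $\sfD(R)$ for its homotopy category. Tensor products are derived, and $H^nM=\pi_{-n}M$. A module is \emph{finite dimensional} if its total cohomology has finite dimension over $k$. It is \emph{perfect} if it is compact, or equivalently dualisable.

Suppose that $H^*R$ is Noetherian and of finite Krull dimension. Each homogeneous prime $\fp$ of $H^*R$ determines a local cohomology functor $\gam_\fp$ on $\sfD(R)$, and $\supp M$ is the set of those $\fp$ with $\gam_\fp M\ne0$. It is empty only when $M=0$. The category $\sfD(R)$ is \emph{stratified} by $H^*R$ if no $\gam_\fp\sfD(R)$ has a proper non-zero localising subcategory. In that case
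\[
\supp(M\otimes_RN)=\supp M\cap\supp N
\]
for all $M$ and $N$; see~\cite[Theorem~7.3]{BIK:strat}. So a non-zero module whose tensor square is zero is an obstruction to stratification.

The \emph{Bousfield class} of $M$ is the localising subcategory of modules $N$ with $M\otimes_RN=0$.

\begin{definition}
An \emph{exterior sequence} over $R$ is a sequence of maps $g_i\colon Y_i\to R$ in $\sfD(R)$, for $i\in\bbN$, such that each $Y_i$ is perfect and
\[
g_i\otimes g_i=0\quad\text{for all $i$},\qquad
g_1\otimes\dots\otimes g_n\ne0\quad\text{for all $n$}.
\]
\end{definition}

\begin{example}
Over the ring $k[x_1,x_2,\dots]/(x_1^2,x_2^2,\dots)$ the elements $x_i$ form an exterior sequence. When $H^*R$ is Noetherian its nil radical is nilpotent, so no sequence of elements of $H^*R$ is exterior. In our example the modules $Y_i$ will have more and more cells.
\end{example}

The next argument is modelled on those for truncated polynomial rings in \cite{DP,Neeman:oddball}.

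\begin{proposition}
\label{pr:exterior}
If $R$ admits an exterior sequence, then there is an $R$-module $N\ne0$ with $N\otimes_RN=0$, and $\sfD(R)$ has at least $2^{2^{\aleph_0}}$ Bousfield classes.
\end{proposition}

\begin{proof}
Let $f_i\colon R\to X_i$ be the dual of $g_i$. For $U\subseteq\bbN$ set
\[
N_U=\operatorname*{hocolim}_n\ \bigotimes_{i\in U,\ i\le n}X_i,
\]
where the map into the $n$th term is induced by $f_n$ if $n\in U$, and is the identity otherwise. The module $N_U\otimes_RN_V$ is the homotopy colimit of the termwise tensor products.

If $U\cap V$ is infinite, then infinitely many of the transition maps have a tensor factor $f_i\otimes f_i=0$. Hence $N_U\otimes_RN_V=0$. If $U\cap V$ is empty, then the canonical map $R\to N_U\otimes_RN_V$ is non-zero. Otherwise it would vanish at a finite stage, because $R$ is compact, and this would force some $f_1\otimes\dots\otimes f_n$ to be zero. As $N_\varnothing=R$, we may take $N=N_\bbN$.

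For a non-principal ultrafilter $\mathcal U$ on $\bbN$, put $M_{\mathcal U}=\bigoplus_{U\in\mathcal U}N_U$. By what we have just seen, $M_{\mathcal U}\otimes_RN_V=0$ if and only if $V\in\mathcal U$. So the Bousfield class of $M_{\mathcal U}$ determines $\mathcal U$. There are $2^{2^{\aleph_0}}$ such ultrafilters.
\end{proof}

\section{Between an ideal and its square}
\label{se:square}

Let $B$ be an $E_\infty$-algebra over $k$. We use three facts about non-unital $E_\infty$-algebras in $\Mod B$; see \cite[\S3.2.2, \S5.4.4, \S7.3.4]{Lurie}. First, their limits are computed on underlying modules. Second, adjoining a unit, $\fr\mapsto B\oplus\fr$, is left adjoint to forgetting the unit. Third, passing to underlying modules is an equivalence from spectrum objects in non-unital algebras to $\Mod B$.

We call a non-unital algebra \emph{trivial} if it is the zeroth term of a spectrum object. By the third fact, every module map from a trivial algebra to a module $W$ underlies a map of non-unital algebras, for a suitable algebra structure on $W$.

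Let $S$ be a cocommutative Hopf algebra over $k$. Write $\mathcal D(S)$ for the derived $\infty$-category of $S$-modules, with the symmetric monoidal structure given by $\otimes_k$. A commutative dg algebra in $S$-modules defines an $E_\infty$-algebra in $\mathcal D(S)$.

\begin{proposition}
\label{pr:between}
Let $\Phi\colon\mathcal D(S)\to\Mod B$ be an exact lax symmetric monoidal functor. Let $\fm$ be a non-unital commutative algebra in $S$-modules, with submodules $\fa$ and $\fz$ satisfying
\[
\fm^2\subseteq\fa\qquad\text{and}\qquad\fm\fz=0,
\]
and set $\fb=\fm/\fz$. Suppose that the natural map $\Phi(\fa)\to\Phi(\fb)$ factors in $\sfD(B)$ through a module $Z$. Then it is a composite of maps of non-unital $E_\infty$-algebras over $B$
\[
\Phi(\fa)\longrightarrow\fr\longrightarrow\Phi(\fb),
\]
where the underlying module of $\fr$ is isomorphic to $Z$.
\end{proposition}

\begin{proof}
Let $\fc$ be the complex $\fz\hookrightarrow\fm$, in degrees $-1$ and $0$. Extend the product on $\fm$ to $\fc$ by declaring it to be zero whenever a factor has degree $-1$. The Leibniz rule holds because $\fm\fz=0$. The projection $\fc\to\fb$ is a quasi-isomorphism of dg algebras. The subcomplex $\fa\subseteq\fc$ contains all products, so $\fw=\fc/\fa$ is a dg algebra with zero multiplication. We obtain a fibre sequence of non-unital algebras
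\[
\Phi(\fa)\longrightarrow\Phi(\fb)\xrightarrow{\ \delta\ }\Phi(\fw).
\]
The exact sequences $0\to\fw[n]\to\operatorname{cone}(\mathrm{id}_{\fw[n]})\to\fw[n+1]\to0$, with zero multiplication throughout, make $\fw$ the zeroth term of a spectrum object. Since $\Phi$ preserves finite limits, the algebra $\Phi(\fw)$ is trivial.

Let $q\colon\Phi(\fb)\to W$ be the cofibre of $Z\to\Phi(\fb)$ in $\Mod B$. It vanishes on $\Phi(\fa)$, so $q=h\delta$ in $\sfD(B)$ for some $h\colon\Phi(\fw)\to W$. As $\Phi(\fw)$ is trivial, we can lift $h$ to a map of non-unital algebras. Let $\fr$ be the fibre of the algebra map $h\delta$. Its underlying module is the fibre of $q$, which is $Z$. The fibre of $\delta$ maps to the fibre of $h\delta$ over $\Phi(\fb)$, and this is the required factorisation.
\end{proof}

\section{The base algebra}
\label{se:base}

For the rest of the paper $S$ is the Hopf algebra $k[x_1,x_2,x_3,x_4]$, with each $x_i$ primitive. Its augmentation ideal is denoted $S_+$. We abbreviate
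\[
t=x_1\qquad\text{and}\qquad y=x_2.
\]
A $k[t]$-module is regarded as an $S$-module on which $x_2$, $x_3$ and $x_4$ act as zero.

The $\bbF_p$-span of the primitive elements $x_i^{p^r}$ is a free module of rank four over the polynomial ring $\bbF_p[F]$, where $F$ acts as the $p$th power map. Each automorphism of this module extends uniquely to an automorphism of the Hopf algebra $S$. Thus $S$ carries an action of the congruence subgroup
\[
\Gamma=\operatorname{Ker}\bigl(\SL_4(\bbF_p[F])\to\SL_4(\bbF_p)\bigr),
\]
where the map sends $F$ to $0$. The induced action on each $S_+^r/S_+^{r+1}$ is trivial.

Rehmann and Soul\'e~\cite{RS} proved that $\SL_n(\bbF_p[F])$ is finitely presented for $n\ge4$; see also~\cite{BKW}. The subgroup $\Gamma$ has finite index, so it is finitely presented as well. Choose a finite connected pointed CW complex $K$ with $\pi_1K=\Gamma$, and let $K\to B\Gamma$ be the classifying map.

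The group $\Gamma$ acts on the symmetric monoidal $\infty$-category $\mathcal D(S)$, and hence on the $E_\infty$-algebra $C=\RHom_S(k,k)$. Pulling back gives a diagram of $E_\infty$-algebras indexed by $K$.

\begin{definition}
Let $B=\lim_KC$. Evaluation at the base point is a map $B\to C$. Let
\[
\Phi\colon\mathcal D(S)\longrightarrow\Mod B
\]
send $M$ to the $C$-module $\RHom_S(k,M)$, with scalars restricted to $B$.
\end{definition}

The algebra $C$ is finite dimensional and $K$ is finite, so $B$ is finite dimensional. The functor $\Phi$ is exact and lax symmetric monoidal. It preserves colimits, because $k$ is perfect over $S$. Forgetting the action of $S$ gives a monoidal natural transformation
\begin{equation}
\label{eq:forget}
\Phi(M)\longrightarrow M,
\end{equation}
where $B$ acts on the target through the augmentation $B\to C\to k$.

The gain in passing from $C$ to $B$ is that the loops in $K$ provide extra morphisms. For $\gamma\in\Gamma$, a $k$-linear chain map $u$ between complexes of $S$-modules is \emph{$\gamma$-semilinear} if $u(sm)=\gamma(s)u(m)$. Let $\sfS$ be the ordinary category whose objects are the complexes of $S$-modules, and whose morphisms are the pairs $(\gamma,u)$ with $u$ a $\gamma$-semilinear chain map.

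\begin{lemma}
\label{le:semilinear}
The functor induced by $\Phi$ on complexes and $S$-linear chain maps extends to a functor $\sfS\to\sfD(B)$.
\end{lemma}

\begin{proof}
The projection $\sfS\to B\Gamma$ is the Grothendieck construction for the action of $\Gamma$ on complexes. By transport of structure, $M\mapsto(C,\RHom_S(k,M))$ is a functor from $\sfS$ to the $\infty$-category of pairs consisting of an $E_\infty$-algebra and a module. It covers the diagram $B\Gamma\to\{E_\infty\text{-algebras}\}$ defined by $C$.

Form the $\infty$-category $\sfS_K=\sfS\times_{B\Gamma}K$. Over $K$, the diagram $C$ receives the limit cone from $B$. Restriction of scalars along this cone gives a functor $\sfS_K\to\Mod B$, which is $\Phi$ on the fibre over the base point. The space of maps in $\sfS_K$ between objects $M$ and $N$ of that fibre is
\[
\Hom_\sfS(M,N)\times_\Gamma\Omega K.
\]
Its set of components is $\Hom_\sfS(M,N)$, since $\pi_0\Omega K=\Gamma$. So we obtain the desired functor on passing to homotopy categories.
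\end{proof}

We also need a supply of perfect $B$-modules.

\begin{lemma}
\label{le:perfect}
Let $W=S/S_+^r$ for some $r\ge1$. There is a perfect $B$-module $Y$ and a map $Y\to\Phi(W)$ whose composite with \eqref{eq:forget} induces an isomorphism $k\otimes_BY\cong W$.
\end{lemma}

\begin{proof}
For an $S$-module $M$ with a semilinear action of $\Gamma$, set
\[
Y(M)=\lim_K\RHom_S(k,M).
\]
This is a $B$-module, and evaluation at the base point gives a natural map from it to $\Phi(M)$. The functor $Y$ takes short exact sequences to exact triangles, and $Y(k)=B$. The module $W$ has a finite filtration by $\Gamma$-stable submodules, each subquotient being $k$ with the trivial action. By induction on its length, $Y(W)$ is perfect and $k\otimes_BY(W)\to W$ is an isomorphism.
\end{proof}

\section{Maps of finite rank}
\label{se:rank}

\begin{definition}
A map in $\sfD(B)$ has \emph{finite rank} if it factors through a finite dimensional $B$-module.
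\end{definition}

The finite dimensional modules form a thick subcategory of $\sfD(B)$. So a map has finite rank exactly when it becomes zero in the Verdier quotient by this subcategory. This section is devoted to the following result.

\begin{theorem}
\label{th:rank}
There are positive integers $m_1,m_2,\dots$ such that, for every sequence of positive integers $\ell_1,\ell_2,\dots$, the endomorphism
\[
\bigoplus_{n\ge1}\Phi(t^{m_n})\qquad\text{of}\qquad\bigoplus_{n\ge1}\Phi\bigl(k[t]/(t^{\ell_n})\bigr)
\]
has finite rank.
\end{theorem}

It will be essential that the $m_n$ do not depend on the $\ell_n$.

\subsection*{Idempotents}
For $n\ge0$ let $E_n$ be the $\bbF_p$-span of $t^p,t^{p^2},\dots,t^{p^n}$, a group of order $p^n$. We identify $f\in E_n$ with the elementary matrix in $\Gamma$ that sends $y$ to $y+f$ and fixes $t$, $x_3$ and $x_4$. Consider the skew group rings
\[
\Lambda_n=k[t]_{(t)}[y]\rtimes E_n\qquad\text{and}\qquad\Lambda=\bigcup_n\Lambda_n.
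\]
The element $t$ is central in $\Lambda$ and is not a zero divisor. Writing $L=k(t)$, we have $\Lambda_n[t^{-1}]=L[y]\rtimes E_n$. The polynomial
\[
\nu_n=\prod_{f\in E_n}(y+f)
\]
is central in $\Lambda_n$. The invariant ring $L[y]^{E_n}$ is $L[\nu_n]$, and $L[y]$ is free over it on $1,y,\dots,y^{p^n-1}$. The action on $L[y]$ gives an isomorphism
\begin{equation}
\label{eq:matrix}
\Lambda_n[t^{-1}]\xrightarrow{\ \cong\ }\End_{L[\nu_n]}(L[y]).
\end{equation}
Indeed, both sides are free $L[y]$-modules of rank $p^n$. In the evident bases the map is given by the Vandermonde matrix $((y+f)^i)$. Its determinant is a product of differences of distinct elements of $E_n$, and these are units in $L$.

\begin{lemma}
\label{le:idempotents}
There are pairwise orthogonal idempotents $\eps_n\in\Lambda_n[t^{-1}]$, for $n\ge1$, such that $\eps_nL[y]$ is free of rank one over $L[\nu_n]$.
\end{lemma}

\begin{proof}
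Start with $Q_0=L[y]=L[\nu_0]$. Suppose that $Q_{n-1}$ is a non-zero free module over $L[\nu_{n-1}]$. Then it is free of rank at least $p$ over $L[\nu_n]$. So we can write $Q_{n-1}=P_n\oplus Q_n$ as an $L[\nu_n]$-module, with $P_n$ free of rank one and $Q_n$ free and non-zero. Thus
\[
L[y]=P_1\oplus\dots\oplus P_n\oplus Q_n.
\]
The projection onto $P_n$ is $L[\nu_n]$-linear, so by \eqref{eq:matrix} it is given by an element $\eps_n$ of $\Lambda_n[t^{-1}]$. These elements are orthogonal idempotents, because $\Lambda[t^{-1}]$ acts faithfully on $L[y]$.
\end{proof}

\subsection*{Infinite diagonal matrices}
Let $M$ be a complex of $S$-modules on which $S_+$ acts locally nilpotently, equipped with a semilinear action of $E_n$. Then $k[t]_{(t)}[y]$ acts on $M$ by $S$-linear maps. Since $\Phi$ is additive on these, Lemma~\ref{le:semilinear} yields a ring homomorphism
\begin{equation}
\label{eq:action}
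\Lambda_n\longrightarrow\End_{\sfD(B)}(\Phi(M)).
\end{equation}
This action commutes with the maps induced by $E_n$-equivariant $S$-linear chain maps.

Let $I=\operatorname{colim}_r\Hom_k(S/S_+^r,k)$ be the injective hull of $k$ over $S$. It has a natural semilinear action of $\Gamma$. Let $I^\bullet$ be the complex with zero differential that has $\binom4i$ copies of $I$ in degree $i$, for $0\le i\le4$, and set
\[
J=\Phi(I^\bullet).
\]
This module is finite dimensional, because $\Ext^*_S(k,I)=k$. The ring $\Lambda$ acts on it by \eqref{eq:action}.

\begin{lemma}
\label{le:diagonal}
There are elements $w_n\in\Lambda_n$, each the product of $\eps_n$ with a power of $t$, such that the endomorphism $\bigoplus_nw_n$ of $\bigoplus_{n\ge1}J$ has finite rank.
\end{lemma}

\begin{proof}
Set $J^\vee=\RHom_k(J,k)$ and $D=H^0(J\otimes_BJ^\vee)$. As $J$ is finite dimensional, $J\otimes_kV\cong\RHom_k(J^\vee,V)$ for every vector space $V$. So adjunction gives an isomorphism, natural in $V$,
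\[
\Hom_{\sfD(B)}(J,J\otimes_kV)\cong\Hom_k(D,V).
\]
Endomorphisms of $J$ therefore correspond to linear forms on $D$. Furthermore, a map $J\to\bigoplus_nJ$ is determined by its components. A sequence of linear forms is the sequence of components of such a map precisely when each element of $D$ is killed by all but finitely many of them.

The space $D$ has at most countable dimension, by the K\"unneth spectral sequence. Let $d_1,d_2,\dots$ span it. Let $t$ act on $D$ through the factor $J$. This action is locally nilpotent, since the telescope of $t$ on $J$ is $\Phi(I^\bullet[t^{-1}])=0$. Precomposing an endomorphism of $J$ with $t$ corresponds to precomposing its linear form with $t$. Hence we can choose $c_n$ so large that $e_n=\eps_nt^{c_n}$ lies in $\Lambda_n$ and its linear form kills $d_1,\dots,d_n$.

The $e_n$ are then the components of a map $\beta\colon J\to\bigoplus_nJ$. They are also the components of a map $\alpha\colon\bigoplus_nJ\to J$. The restriction of $\beta\alpha$ to the $n$th summand has components $e_{n'}e_n$, and these vanish for $n'\ne n$. Thus $\beta\alpha=\bigoplus_ne_n^2$. This map factors through $J$, so we may take $w_n=e_n^2$.
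\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
We begin by defining $m_n$. Set $\mu_n=\nu_n/y$. By \eqref{eq:matrix}, the quotient of $\Lambda_n[t^{-1}]$ by $\nu_n$ is the matrix algebra $\End_L(L[y]/(\nu_n))$. The images of $\mu_n$ and of $w_n^5$ in this algebra both have rank one, so the first is obtained from the second by multiplying on the left and on the right. Clearing denominators gives an identity in $\Lambda_n$
\begin{equation}
\label{eq:rank-one}
t^{a_n}\mu_n=u_nw_n^5u_n'+\nu_nu_n''
\end{equation}
with $a_n\ge1$. The value of $\mu_n^2$ at $y=0$ is a non-zero polynomial in $t$. Let $a_n'$ be its order of vanishing at $t=0$, and set $m_n=a_n+a_n'$.

Now let $\ell_1,\ell_2,\dots$ be given. The elements $t^{\ell_n},\nu_n,x_3,x_4$ form a regular sequence in $S$, and each is fixed by $E_n$. Let $X_n$ be the cohomological Koszul complex on this sequence, with coefficients in $I$. Its underlying graded module is $I^\bullet$, and its differential commutes with $E_n$. Since $I$ is injective, the inclusion of
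\[
M_n=\{\lambda\in I\mid (t^{\ell_n},\nu_n,x_3,x_4)\lambda=0\}
\]
in $X_n$ is an $E_n$-equivariant quasi-isomorphism.

Put $T^i=\bigoplus_n\Phi(X_n^{\ge i})$, where $X_n^{\ge i}$ is the subcomplex in degrees at least $i$. Thus $T^5=0$, and there are exact triangles
\[
T^{i+1}\xrightarrow{\ \iota\ }T^i\longrightarrow\bar T^i\longrightarrow T^{i+1}[1],
\qquad\text{where }\bar T^i=\bigoplus_n\Phi(X_n^{\ge i}/X_n^{\ge i+1}).
\]
The endomorphism $w=\bigoplus_nw_n$ acts on the first three terms and commutes with the first two maps. Each $X_n^{\ge i}/X_n^{\ge i+1}$ is an equivariant direct summand of $I^\bullet$. So $w$ has finite rank on $\bar T^i$, by Lemma~\ref{le:diagonal}.

Pass to the Verdier quotient by the finite dimensional modules. There $w\colon T^i\to T^i$ can be written as $\iota h$ for some $h$. If $w^r=0$ on $T^{i+1}$, then $w^{r+1}=\iota w^rh=0$ on $T^i$. By descending induction $w^5=0$ on $T^0$. In other words,
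\[
\bigoplus_nw_n^5\quad\text{has finite rank on}\quad\bigoplus_n\Phi(M_n).
\]
The element $\nu_n$ annihilates $M_n$. So \eqref{eq:rank-one} shows that $\bigoplus_nt^{a_n}\mu_n$ has finite rank on this module too.

Finally, let $V_n\subseteq M_n$ be the submodule annihilated by $y$. It is the $k$-dual of $S/(t^{\ell_n},y,x_3,x_4)$, so it is isomorphic to $k[t]/(t^{\ell_n})$. Multiplication by $\mu_n$ maps $M_n$ into $V_n$. The composite
\[
V_n\hookrightarrow M_n\xrightarrow{\ t^{a_n}\mu_n\ }M_n\xrightarrow{\ \mu_n\ }V_n
\]
is multiplication by $t^{m_n}$ times a unit of $k[t]_{(t)}$. Applying $\Phi$ and summing over $n$ completes the proof.
\end{proof}

\section{An algebra with long products}
\label{se:products}

We now construct an algebra to which Proposition~\ref{pr:between} applies with $Z$ finite dimensional. Each multiplication has to cost a high power of $t$, in order that Theorem~\ref{th:rank} can be used. At the same time, some infinite sequence of elements must have all its partial products non-zero. The two demands are reconciled by spreading the cost over infinitely many variables.

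\begin{proposition}
\label{pr:products}
There is a non-unital commutative algebra $\fm$ in $S$-modules, with submodules $\fa$ and $\fz$ and elements $b_1,b_2,\dots$ of $\fa$, such that:
\begin{enumerate}[\quad\rm(i)]
\item $\fm^2\subseteq\fa$, $\fm\fz=0$, and every element of $\fm$ is nilpotent;
\item $(Sb_i)^2=0$ for all $i$, and $b_1\cdots b_n\notin\fz$ for all $n$;
\item the natural map $\Phi(\fa)\to\Phi(\fm/\fz)$ has finite rank.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m_1,m_2,\dots$ be as in Theorem~\ref{th:rank}. We choose powers $q_1,q_2,\dots$ of $p$ recursively. Given $q_1,\dots,q_{j-1}$, put
\[
r_j=\prod_{i<j}\bigl(1+(i+1)q_i\bigr),
\]
and choose $q_j$ such that
\begin{equation}
\label{eq:growth}
q_j\ge(i+1)q_i\ \text{ for } i<j,\qquad q_j\ge m_n\ \text{ for } n\le r_1+\dots+r_j.
\end{equation}

For a finite subset $U\subseteq\bbN$, consider the ring and the monomial
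\[
A_U=\frac{k[t_j\mid j\in U]}{(t_j^{(j+1)q_j}\mid j\in U)},\qquad
\tau_U=\prod_{j\in U}t_j^{\,q_j\min(|U|,\,j+1)}.
\]
We view $\tau_U$ in the polynomial ring. For disjoint $U$ and $V$ the quotient $\tau_{U\cup V}/\tau_U\tau_V$ is again a monomial, with non-negative exponents. Let $\fm=\bigoplus_{U\ne\varnothing}A_U$. For $f\in A_U$ and $g\in A_V$ define
\[
f*g=
\begin{cases}
\dfrac{\tau_{U\cup V}}{\tau_U\tau_V}\,fg\ \in A_{U\cup V}&\text{if }U\cap V=\varnothing,\\[1.5ex]
0&\text{otherwise.}
\end{cases}
\]
This product is commutative and associative. Let $t$ act on $A_U$ as multiplication by $\sum_{j\in U}t_j$. Then $t$ is a derivation of $*$, so $\fm$ is an algebra in $S$-modules.

Let $\phi$ be the $S$-linear endomorphism of $\fm$ that acts on $A_U$ as $t^{q_j}$, where $j=\max U$. Since $q_j$ is a power of $p$, the first condition in \eqref{eq:growth} shows that $\phi$ is multiplication by $t_j^{q_j}$ on $A_U$. Set
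\[
\fa=\operatorname{Im}\phi\qquad\text{and}\qquad\fz=\operatorname{Ker}\phi.
\]

(i) Let $U$ and $V$ be disjoint and non-empty, and let $j=\max U$. Then $|U|\le j$, so $\min(|U\cup V|,j+1)>|U|$. Hence $t_j^{q_j}$ divides $\tau_{U\cup V}/\tau_U\tau_V$. This shows that $\fz*\fm=0$. It also shows that $\fm*\fm\subseteq\fa$, because after exchanging $U$ and $V$ we may assume that $j=\max(U\cup V)$. An element of $\fm$ involves only subsets of some $\{1,\dots,n\}$, and then its $(n+1)$st power is zero.

(ii) Let $v_j$ be the element $1$ of $A_{\{j\}}$. Then
\[
v_1*\dots*v_n=\prod_{j\le n}t_j^{\,q_j(\min(n,\,j+1)-1)}\ \in A_{\{1,\dots,n\}}.
\]
The exponent of $t_j$ is at most $jq_j$, so this product is non-zero. Its product with $v_{n+1}$ is also non-zero, so it does not lie in $\fz$. Set $b_i=v_{2i-1}*v_{2i}$, which belongs to $\fa$ by (i). The submodule $Sb_i$ is contained in $A_{\{2i-1,2i\}}$, on which $*$ vanishes.

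(iii) The map $\phi$ induces an isomorphism of $S$-modules $\fm/\fz\cong\fa$. Its composite with $\fa\to\fm/\fz$ is the restriction of $\phi$ to $\fa$. So we have to show that $\Phi(\phi|_\fa)$ has finite rank.

Write $\fa=\bigoplus_j\fa_j$, where $\fa_j$ is the sum of the $\phi(A_U)$ with $\max U=j$. For such a $U$, the $k[t]$-module $A_U$ is generated by the subring $A_{U\smallsetminus\{j\}}$. The dimensions of these subrings add up to $r_j$. Thus $\fa_j$ is a direct sum of at most $r_j$ modules of the form $k[t]/(t^\ell)$, and $\phi$ acts on it as $t^{q_j}$. List all the cyclic summands in order of increasing $j$. If the $n$th one lies in $\fa_j$, then $n\le r_1+\dots+r_j$, and so $q_j\ge m_n$ by \eqref{eq:growth}. Therefore $\phi|_\fa$ factors through $\bigoplus_nt^{m_n}$. Since $\Phi$ preserves direct sums, Theorem~\ref{th:rank} applies.
\end{proof}

\section{Failure of stratification}
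\label{se:failure}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\fm$, $\fa$, $\fz$ and the $b_i$ from Proposition~\ref{pr:products}, and set $\fb=\fm/\fz$. By Proposition~\ref{pr:between}, the natural map $\Phi(\fa)\to\Phi(\fb)$ is a composite of maps of non-unital algebras
\[
\Phi(\fa)\longrightarrow\fr\longrightarrow\Phi(\fb)
\]
with $\fr$ finite dimensional. Thus $R_0=B\oplus\fr$ is a finite dimensional $E_\infty$-algebra. Let $Q$ be the ordinary commutative ring $k\oplus\fb$. Composing $\fr\to\Phi(\fb)$ with \eqref{eq:forget} gives a map of $E_\infty$-algebras
\[
\psi\colon R_0\longrightarrow Q
\]
that extends the augmentation of $B$.

We construct an exterior sequence over $R_0$. The element $b_i$ is killed by a power of $S_+$. So for some quotient $W_i=S/S_+^r$ there is an $S$-linear map $W_i\to\fa$ sending $1$ to $b_i$. Choose $Y_i\to\Phi(W_i)$ as in Lemma~\ref{le:perfect}. The $B$-linear composite
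\[
Y_i\longrightarrow\Phi(W_i)\longrightarrow\Phi(\fa)\longrightarrow\fr\longrightarrow R_0
\]
extends to a map of perfect $R_0$-modules $g_i\colon R_0\otimes_BY_i\to R_0$.

As $\Phi(\fa)\to R_0$ is multiplicative, $g_i\otimes g_i$ is the $R_0$-linear extension of
\[
Y_i\otimes_BY_i\longrightarrow\Phi(W_i\otimes_kW_i)\longrightarrow\Phi(\fa\otimes_k\fa)\longrightarrow\Phi(\fa)\longrightarrow R_0.
\]
The map $W_i\otimes_kW_i\to\fa$ is zero, because $(Sb_i)^2=0$. Hence $g_i\otimes g_i=0$.

By Lemma~\ref{le:perfect}, extension of scalars along $\psi$ turns $g_i$ into the map of free $Q$-modules $Q\otimes_kW_i\to Q$ induced by $W_i\to\fa\to\fb$. So it turns $g_1\otimes\dots\otimes g_n$ into a map of free $Q$-modules whose image contains the class of $b_1\cdots b_n$. That class is non-zero. Thus $(g_i)$ is an exterior sequence. The same is true of its image over any $R_0$-algebra through which $\psi$ factors.

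It remains to arrange property (i). The algebra $R_0$ is a finite product of $E_\infty$-algebras with local cohomology rings. The ring $Q$ is local with residue field $k$, since $\fb$ is a nil ideal. So $\psi$ factors through one of the factors, say $R_1$, and $H^*R_1$ has residue field $k$. Let
\[
R=R_1\oplus\RHom_k(R_1,k)
\]
be the trivial square zero extension. Then $H^*R$ is the trivial extension of $H^*R_1$ by its dual, so it is a finite dimensional local Frobenius algebra with residue field $k$. The map $\psi$ factors through $R$, because $R_1$ is a retract of $R$. Hence $R$ admits an exterior sequence, and Proposition~\ref{pr:exterior} gives (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cochains}]
Let $R$ and $N$ be as in Theorem~\ref{th:main}, and let $\fn$ be the maximal ideal of $H^*R$. Let $P$ and $P_n$ be the algebras of $k$-valued cochains on $\mathbb{CP}^\infty$ and $\mathbb{CP}^n$. Their cohomology rings are $k[z]$ and $k[z]/(z^{n+1})$, with $|z|=2$. Form the pullback of $E_\infty$-algebras
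\[
A=(R\otimes_kP)\times_{R\otimes_kP_n}P_n.
\]
Since $P\to P_n$ is surjective on cohomology, $H^*A$ is the subring
\[
k[z]\oplus z^{n+1}\fn[z]\ \subseteq\ (H^*R)[z].
\]
This is free of finite rank over $k[z]$, and its second summand is a nilpotent ideal. For large $n$ that summand lies in degrees at least two. So $H^*A$ has the stated properties.

The map $A\to R\otimes_kP$ becomes an equivalence on inverting $z$. Hence $N'=N\otimes_kP[z^{-1}]$ is a non-zero $A[z^{-1}]$-module, and
\[
N'\otimes_AN'\cong N'\otimes_{A[z^{-1}]}N'\cong(N\otimes_RN)\otimes_kP[z^{-1}]=0.
\]
So $\sfD(A)$ is not stratified by $H^*A$.
\end{proof}

\begin{remark}
The Frobenius form on $H^*R$ gives an isomorphism of $R$-modules $R\cong\RHom_k(R,k)$. So for perfect $M$ and arbitrary $M'$ one has
\[
\Hom_k(\Hom_{\sfD(R)}(M,M'),k)\cong\Hom_{\sfD(R)}(M',M).
\]
This is the counterpart of the Tate duality from which local duality is derived in~\cite{BIKP:super}. Thus finite generation and duality together still do not imply stratification. Nor can stratification be read off from the cohomology ring: by \cite[Theorem~8.1]{BIK:strat} it holds for $H^*R$, viewed as a dg algebra with zero differential.
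\end{remark}

\begin{remark}
The argument needs positive characteristic. The large finite groups $E_n$ act on $S$ by Hopf algebra automorphisms only because the powers $t^{p^r}$ are primitive. We do not know whether there is an example over $\mathbb Q$. We also do not claim that $A$ is the cochain algebra of a space, so the question raised for spaces in~\cite{BCHV} is not addressed here. Finally, the modules $N_U$ that distinguish our Bousfield classes are built as infinite telescopes. The argument makes no assertion about thick subcategories of perfect modules, or about smashing subcategories.
\end{remark}

\end{document}
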